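\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$}
\newcommand{\R}{\mathbf R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lm}{\mathfrak m}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\U}[1]{\mathbf{U}(#1)}
\newcommand{\SP}[1]{\mathbf{Sp}(#1)}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\Spin}[1]{\mathbf{Spin}(#1)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Copolarity one by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the classification, due to Gorodski, Olmos and
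Tojeiro, of the irreducible representations of copolarity one. The problem
is to show that they have cohomogeneity three. We deduce this from a
commutator identity at a single regular point by taking a trace. The
argument uses no holonomy, isoparametric submanifolds, tautness or
orbifolds. We also recover the accompanying theorems on $k$-sections of low
codimension and on taut representations.
\end{abstract}

\section{Introduction}

An orthogonal representation $(G,V)$ of a compact Lie group is \emph{polar}
if some subspace of $V$ meets every orbit, and always orthogonally. For
connected $G$, Dadok~\cite{D} showed that the orbits are then those of the
isotropy representation of a symmetric space. Gorodski, Olmos and
Tojeiro~\cite{GOT} considered, more generally, \emph{$k$-sections}: subspaces
which meet every orbit and contain, with codimension $k$, the normal space to
the orbit at each of their regular points (see Section~\ref{sec:k} for the
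full definition). The least possible $k$ is the \emph{copolarity}. It
vanishes exactly for the polar representations, and it never exceeds the
dimension $n$ of a principal orbit.

The main theorem of~\cite{GOT} reads as follows. As usual, representations
with conjugate images in the orthogonal group are identified.

\begin{thm}\label{thm:1}
Let $(G,V)$ be an irreducible representation of a compact connected Lie group
with copolarity $k=1<n$. Then $(G,V)$ appears in the following table, where
$m\geq2$:
\[ \begin{array}{|c|c|c|}
\hline
G & V & \dim V\\
\hline
\SO2\times\Spin9 & \R^2\otimes_{\mathbf R}\R^{16} & 32\\
\U2\times\SP m & \mathbf C^2\otimes_{\mathbf C}\mathbf C^{2m} & 8m\\
\SU2\times\SP m & S^3(\mathbf C^2)\otimes_{\mathbf H}\mathbf C^{2m} & 8m\\
\hline
\end{array}\]
\end{thm}

The table is older than the notion of copolarity. It comes from the
classification of linear groups of low cohomogeneity (\cite{HL,Y}; in this
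form, see~\cite[Remark~7.3]{GTh1}):
\begin{enumerate}
\item[(Y)] \emph{The nonpolar irreducible representations of cohomogeneity
three of compact connected Lie groups are exactly those in the table.}
\end{enumerate}
What has to be proved, therefore, is that the cohomogeneity is three. The two
earlier proofs establish this and then read off the list from~(Y), and so do
we. Our contribution is an elementary proof of the first step, in the
following form.

\begin{thm}\label{thm:dim}
Let $(G,V)$ be an irreducible representation of a compact Lie group, and let
$\Sigma\neq V$ be a $1$-section. Then $\dim\Sigma\leq4$, that is, the
cohomogeneity is at most three.
\end{thm}

Here $G$ need not be connected and $\Sigma$ need not be minimal. The proof
goes as follows. The space $\Sigma$ carries a complex structure $J$, and its
vectors $v$ define operators $S_v$ on $\Sigma^\perp$ such that
\[ S_v^tS_u-S_u^tS_v=\inn{Ju}{v}B \]
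for a fixed skew-symmetric operator $B$. We have $B\neq0$, because $B$ is the
skew-symmetric part of an operator without real eigenvalues. On the other
hand, if $\dim\Sigma\geq6$ then the identity gives $\tr B^2=0$. The only
results on group actions that enter are the slice theorem and the principal
orbit theorem.

Let us compare this with earlier work. The proof in~\cite{GOT} builds on the
structural theory of $k$-sections developed there. It then uses the holonomy
of homogeneous bundles~\cite{OS}, the normal holonomy and rank rigidity
theorems of Olmos~\cite{O1,O2}, the tautness of isoparametric focal
manifolds~\cite{HPT}, and the classification of taut irreducible
representations~\cite{GTh3}.

The simplest earlier proof that we know is due to Gorodski and
Lytchak~\cite[\S1.3]{GL}; it was extended to reducible representations by
Panelli and Pomrehn~\cite{PP}. It identifies $V/G$ isometrically with a finite
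quotient of the cone over a complex projective space. Two general results on
orbit spaces are then applied: the existence of a reduction forces a boundary,
and the component group of the reduction is generated by reflections
\cite[Propositions~1.1 and~1.2]{GL}, the latter being proved with orbifold
fundamental groups. They produce a totally geodesic real hypersurface in the
projective space, which must therefore be a projective line. We share with
that proof its opening observation, namely that the stabilizer of $\Sigma$ acts
irreducibly on $\Sigma$ and that this yields~$J$. We prove it directly. The
displayed identity replaces everything that comes after it. The trace
computation has a precursor in~\cite{O1}, as explained in
Remark~\ref{rmk:credit}.

For completeness we also derive the two companions of Theorem~\ref{thm:1}
in~\cite{GOT}. In both, $(G,V)$ is an irreducible representation of a compact
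connected Lie group and $k$ is its copolarity.

\begin{thm}\label{thm:2}
If $n-k$ equals $1$ or $2$, then $k=0$.
\end{thm}

\begin{thm}\label{thm:3}
The representation is taut, that is, all its orbits are tautly embedded, if
and only if $k\leq1$.
\end{thm}

As in~\cite{GOT}, the last theorem is obtained by comparing
Theorem~\ref{thm:1} with the known list of taut representations. That list is
used nowhere else in this paper.

Section~\ref{sec:k} contains the definitions and three short lemmas.
Theorems~\ref{thm:dim} and~\ref{thm:1} are proved in Section~\ref{sec:one}, and
Theorems~\ref{thm:2} and~\ref{thm:3} in Section~\ref{sec:app}.

\section{Representations admitting $k$-sections}\label{sec:k}

We regard $G$ as a closed subgroup of $\mathbf O(V)$, where $V\neq0$, so its
Lie algebra $\Lg$ consists of skew-symmetric operators. The orbit $Gq$ has
tangent space $\Lg q$ and normal space $\nu_q=(\Lg q)^\perp$ at $q$. By
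skew-symmetry, $q\in\nu_q$, and $x\in\nu_q$ if and only if $q\in\nu_x$. In
particular, a point of an orbit at which the function $\inn{\cdot}{q}$ is
maximal lies in $\nu_q$.

A point is \emph{regular} if its orbit is principal. Nonzero multiples of
regular points are regular. We write $c=\dim V-n$ for the cohomogeneity.

Following~\cite{GOT}, a \emph{$k$-section} is a subset $\Sigma\subset V$ with
these properties:
\begin{enumerate}
\item[(C1)] $\Sigma$ is a linear subspace;
\item[(C2)] every orbit meets $\Sigma$;
\item[(C3)] if $q\in\Sigma$ is regular, then $\nu_q$ is a subspace of $\Sigma$
of codimension $k$;
\item[(C4)] if $q\in\Sigma$ is regular, $g\in G$ and $gq\in\Sigma$, then $g$
belongs to the stabilizer $G_\Sigma=\{h\in G:h\Sigma=\Sigma\}$.
\end{enumerate}
(In~\cite{GOT}, $\Sigma$ is only required to be connected, complete and
totally geodesic, that is, an affine subspace. It is then linear by~(C3),
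since $q\in\nu_q$.)

Fix a $k$-section $\Sigma$ and a regular unit vector $p\in\Sigma$, and put
$\E=\Sigma^\perp$. Then $\dim\Sigma=c+k$ and $\dim\E=n-k$. Condition~(C3) says
that for every regular $q\in\Sigma$
\begin{equation}\label{eq:split}
\Lg q=\D_q\oplus\E,\qquad\mbox{where $\D_q=\Lg q\cap\Sigma$ has dimension $k$.}
\end{equation}
Hence $\Sigma$ is transversal to $Gp$, and $C=\Sigma\cap Gp$ is a compact
$k$-dimensional submanifold with tangent spaces $T_qC=\D_q$.

The lemmas of this section are known; for the first two, compare
\cite[\S4]{GOT}, \cite[\S\S2--3]{M} and~\cite[\S5]{GL}. We give full proofs.

\begin{lem}\label{lem:dense}
The regular points of $\Sigma$ are dense in $\Sigma$.
\end{lem}

\Pf Given $u\in\Sigma$, let $q$ be a maximum point of $\inn{\cdot}{u}$ on $C$.
Then $u$ is orthogonal to $\D_q\oplus\E=\Lg q$, so $q\in\nu_u$. For small
$t>0$ the slice theorem gives $G_{u+tq}\subset G_u$, and therefore
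$G_{u+tq}\subset G_q$. Since $q$ is regular, so is $u+tq$. \EPf

\begin{lem}\label{lem:irr}
If $G$ acts irreducibly on $V$, then $G_\Sigma$ acts irreducibly on $\Sigma$.
\end{lem}

\Pf Let $u$, $w\in\Sigma$ be regular, and let $g\in G$ maximize
$\inn{gu}{w}$. Then $gu\in\nu_w\subset\Sigma$, so $g\in G_\Sigma$ by~(C4).
Thus
\[ \max_{g\in G}\,\inn{gu}{w}=\max_{g\in G_\Sigma}\,\inn{gu}{w}. \]
By continuity and Lemma~\ref{lem:dense}, this holds for all $u$,
$w\in\Sigma$. Now let $u\neq0$ lie in a $G_\Sigma$-invariant subspace
$U\subset\Sigma$, and let $w\in\Sigma$ be orthogonal to $U$. The formula,
applied to $w$ and to $-w$, shows that $w$ is orthogonal to $Gu$. Since $Gu$
spans $V$, we get $w=0$. Hence $U=\Sigma$. \EPf

\begin{lem}\label{lem:polar}
If $c\leq2$, then $(G,V)$ is polar.
\end{lem}

\Pf For $X\in\Lg$, the skew-symmetric form $\inn{Xu}{v}$ on $\nu_p$ has $p$ in
its kernel. As $\dim\nu_p\leq2$, the form vanishes. So $\nu_p$ is orthogonal to
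the orbits wherever it meets them, and it meets each orbit at a maximum point
of $\inn{\cdot}{p}$. \EPf

\section{The case of copolarity one}\label{sec:one}

In this section $(G,V)$ is irreducible and $\Sigma$ is a $1$-section. We keep
the notation $p$, $\E$, $\D_q$ and $C$.

\begin{lem}\label{lem:J}
There exist a skew-symmetric operator $J$ on $\Sigma$ with $J^2=-\mathrm{id}$
and a linear form $\theta$ on $\Lg$ such that
\begin{equation}\label{eq:J}
\inn{Xu}{v}=\theta(X)\inn{Ju}{v}\qquad
\mbox{for all $X\in\Lg$ and $u$, $v\in\Sigma$.}
\end{equation}
Moreover, $\D_q=\R Jq$ for every regular $q\in\Sigma$.
\end{lem}

\Pf For $X\in\Lg$, let $\bar X$ be $X|_\Sigma$ followed by the orthogonal
projection onto $\Sigma$. This is a skew-symmetric operator on $\Sigma$, and
by~(\ref{eq:split}) we have $\D_q=\{\bar Xq:X\in\Lg\}$ for regular
$q\in\Sigma$. Choose $Z\in\Lg$ with $\bar Zp\neq0$, put $J=\bar Z$, and define
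$\theta$ by $\bar Xp=\theta(X)Jp$.

Given $X$, let $A=\bar X-\theta(X)J$, so that $Ap=0$. For regular $q\in\Sigma$,
both $Aq$ and $Jq$ lie in the line $\D_q$. By Lemma~\ref{lem:dense},
$Aq\wedge Jq=0$ for all $q\in\Sigma$. Taking $q=p+v$ and $q=v$ and subtracting,
we get $Av\wedge Jp=0$ for all $v\in\Sigma$. So $A$ has rank at most one, and
being skew-symmetric it is zero. This proves~(\ref{eq:J}) and the last
assertion.

If $g\in G_\Sigma$, then $gJg^{-1}=\overline{gZg^{-1}}$ is a multiple of $J$
with the same norm, so it is $\pm J$. Hence the nonzero symmetric operator
$J^2=-J^tJ$ commutes with $G_\Sigma$, and by Lemma~\ref{lem:irr} it is a
negative multiple of the identity. It remains to rescale $J$ and~$\theta$. \EPf

\begin{lem}\label{lem:plane}
Every nonzero vector in the plane spanned by $p$ and $Jp$ is regular.
\end{lem}

\Pf The vector field $q\mapsto Jq$ on $\Sigma$ is tangent to the compact
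submanifold $C$, because $T_qC=\D_q=\R Jq$. Therefore its integral curve
$(\cos t)p+(\sin t)Jp$ stays in $C\subset Gp$. \EPf

\medskip

Let $\Lm=\ker\theta$. By~(\ref{eq:J}), the elements of $\Lm$ map $\Sigma$ into
$\E$. In fact,
\begin{equation}\label{eq:onto}
\Lm q=\E\qquad\mbox{for every regular $q\in\Sigma$.}
\end{equation}
Indeed, by~(\ref{eq:split}) any vector in $\E$ has the form $Xq$ with
$X\in\Lg$. Its projection $\theta(X)Jq$ onto $\Sigma$ vanishes, so $X\in\Lm$.

If $X\in\Lm$ and $Xp=0$, then $\exp(tX)$ fixes $p$ and so preserves $\Sigma$
by~(C4); hence $X\Sigma\subset\Sigma\cap\E=0$. Consequently, for each
$v\in\Sigma$ there is a well-defined operator
\[ S_v:\E\to\E,\qquad S_v(Xp)=Xv\quad(X\in\Lm). \]
It depends linearly on $v$, and $S_p=\mathrm{id}$. By~(\ref{eq:onto}), $S_q$ is
invertible whenever $q$ is regular. We put $B=S_{Jp}^t-S_{Jp}$.

\begin{lem}\label{lem:comm}
For all $u$, $v\in\Sigma$ we have
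\begin{equation}\label{eq:comm}
S_v^tS_u-S_u^tS_v=\inn{Ju}{v}B.
\end{equation}
\end{lem}

\Pf Let $X$, $Y\in\Lm$. Applying~(\ref{eq:J}) to $[X,Y]\in\Lg$, we get
\begin{align*}
\inn{(S_v^tS_u-S_u^tS_v)Xp}{Yp}&=\inn{Xu}{Yv}-\inn{Xv}{Yu}\\
&=\inn{[X,Y]u}{v}=\theta([X,Y])\inn{Ju}{v}.
\end{align*}
The case $u=p$, $v=Jp$ reads $\inn{BXp}{Yp}=\theta([X,Y])$. Substituting this
back and using $\Lm p=\E$ gives the result. \EPf

\medskip

\textit{Proof of Theorem~\ref{thm:dim}.}
For every real $\lambda$, the vector $Jp-\lambda p$ is regular by
Lemma~\ref{lem:plane}, so $S_{Jp}-\lambda\,\mathrm{id}=S_{Jp-\lambda p}$ is
invertible. Thus $S_{Jp}$ has no real eigenvalue. Since $\E\neq0$, it cannot be
symmetric. In other words, $B\neq0$.

Suppose that $\dim\Sigma>4$. As $J$ is an orthogonal complex structure, we can
find $x$, $y\in\Sigma$ such that $p$, $Jp$, $x$, $Jx$, $y$, $Jy$ are
orthonormal. Setting $u=p$ in~(\ref{eq:comm}) shows that $S_v$ is symmetric
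whenever $v\perp Jp$. So for $u$, $v\in\{x,Jx,y,Jy\}$, equation~(\ref{eq:comm})
becomes $[S_v,S_u]=\inn{Ju}{v}B$. In particular,
\[ B=[S_{Jx},S_x]=[S_{Jy},S_y],\qquad [S_y,S_x]=[S_y,S_{Jx}]=0. \]
The first expression for $B$ shows that $S_y$ commutes with $B$. The second
then gives
\[ \tr B^2=\tr\big(B\,[S_{Jy},S_y]\big)=\tr\big([S_y,B]\,S_{Jy}\big)=0. \]
But $\tr B^2=-\tr B^tB<0$, a contradiction. \EPf

\medskip

\textit{Proof of Theorem~\ref{thm:1}.}
There is a $1$-section, and its codimension $n-1$ is positive. So $c\leq3$ by
Theorem~\ref{thm:dim}. Since the copolarity is not zero, $(G,V)$ is not polar,
and Lemma~\ref{lem:polar} gives $c=3$. Now~(Y) applies. \EPf

\begin{rmk}\label{rmk:credit}
\em
For $v\in\nu_p$, the operator $-S_v$ is the restriction to $\E$ of the
Weingarten operator $A_v$ of $Gp$, and for normal vectors~(\ref{eq:comm}) is a
form of the Ricci equation. The trace computation is an instance of the Bianchi
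identity for the tensor $\tr([A_u,A_v][A_x,A_y])$, on which Olmos based his
normal holonomy theorem~\cite{O1}. In~\cite{GOT} that theorem bounds the
nonflat part of the normal bundle, and it is the flat part that calls for rank
rigidity and tautness. In the proof above the flat part causes no difficulty,
since $J$ is invertible and $B\neq0$. To get $B\neq0$ we used the operator $S_v$
for the \emph{tangent} vector $v=Jp$.
\end{rmk}

\section{Low codimension and tautness}\label{sec:app}

In this section we prove Theorems~\ref{thm:2} and~\ref{thm:3}. The first
follows from a general estimate, which takes the place of the bound on the
cohomogeneity in~\cite[\S4.4]{GOT}.

\begin{prop}\label{prop:cod}
If $(G,V)$ is irreducible and $\Sigma\neq V$ is a $k$-section, then
$c+k\leq(n-k)^2$.
\end{prop}

\Pf By~(C4), $G_p\subset G_\Sigma$ and $G_\Sigma p=C$. So the Lie algebra
$\Lg_\Sigma$ of $G_\Sigma$ has codimension $\dim Gp-\dim C=n-k$ in $\Lg$.
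Consider the linear map
\[ \Sigma\to\mathrm{Hom}(\Lg/\Lg_\Sigma,V/\Sigma),\qquad
v\mapsto(X+\Lg_\Sigma\mapsto Xv+\Sigma). \]
Its kernel $\{v\in\Sigma:\Lg v\subset\Sigma\}$ is $G_\Sigma$-invariant, and
by~(\ref{eq:split}) it does not contain $p$. By Lemma~\ref{lem:irr} the map is
injective. Comparing dimensions gives the estimate. \EPf

\medskip

\textit{Proof of Theorem~\ref{thm:2}.}
Suppose that $k>0$. Then $c\geq3$ by Lemma~\ref{lem:polar}, while
$c+k\leq(n-k)^2\leq4$. This forces $c=3$, $k=1$ and $n=3$, so $\dim V=6$. But
the representations in Theorem~\ref{thm:1} have dimension at least $16$. \EPf

\medskip

\textit{Proof of Theorem~\ref{thm:3}.}
We quote the same two facts as~\cite{GOT}. First, an irreducible
representation of a compact connected Lie group is taut if and only if it is
polar or appears in the table \cite{BS,D,GTh2,GTh3}. Second, the
representations in the table have copolarity one~\cite{S,GTh2}. In view of
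Theorem~\ref{thm:1}, it only remains to exclude $k=1=n$. In that case
$\Sigma=V$, and Lemma~\ref{lem:J} gives $\Lg=\R J$. Then $G$ is a circle, so
$\dim V=2$ by irreducibility, and $k=0$ by Lemma~\ref{lem:polar}. This is a
contradiction. \EPf

\bigskip
\textbf{Final question}

\medskip
By~\cite[Corollary~1.6]{GL}, an irreducible representation of a connected group
with copolarity $k<n$ and $1\leq k\leq6$ has cohomogeneity $k+2$. Can the cases
$k\geq2$ also be settled by a computation at one regular point?

\end{document}
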